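\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\deb}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[2D NLS ground states with repulsive Coulomb potential]
{Two dimensional NLS ground states with repulsive Coulomb potential and point
interaction: sharp existence, symmetry and uniqueness}
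\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation in the plane with a point
interaction of parameter $\alpha$ and a Coulomb potential $\nu|x|^{-1}$ of either sign.
For $L^2$-subcritical powers, we prove that ground states exist for every mass if and
only if $\nu\le\nu_c:=e^{-2\pi\alpha-2\gamma}$, where $\gamma$ is Euler's constant.
In this whole range the ground state of each mass is unique up to a phase, positive,
radially symmetric and decreasing. At a given mass, existence holds exactly up to a
threshold value of $\nu$, which is included. In the $L^2$-critical case we classify
the ground states for all values of the parameters. For every power we obtain
corresponding results for the minimizers of the action.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ground states of the planar equation formally written as
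\begin{equation}\label{eq:nls}
\mathrm{i}\partial_t\psi=(-\Delta+\nu|x|^{-1}+\alpha\delta_0)\psi-|\psi|^{p-2}\psi,
\qquad \nu,\alpha\in\R,\quad p>2 .
\end{equation}
It models a self-attracting field near a charged impurity. For $\nu>0$ the impurity
binds the field at short range and repels it at long range, so it is not clear whether
an energy minimizer should exist, nor whether it should be centred at the impurity.

For $\nu=0$, existence and symmetry of ground states were obtained in
\cite{ABCT,FGI}. Fukaya \cite{Fuk2} proved uniqueness and nondegeneracy at fixed
frequency, and the link with singular solutions of elliptic equations is developed in
\cite{BNS}. For attractive inverse-power potentials without point interaction, see
\cite{Dinh,Fuk1}. The linear operator in \eqref{eq:nls} is studied in \cite{DST10}.

The closest result is due to Boni and Gallone \cite{BG}. They proved that for $\nu<0$
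and $2<p<4$ ground states exist for every mass and are singular at the origin, positive,
radially symmetric and decreasing, up to a phase. They proved the same for the
minimizers of the action for all $p>2$. They left the case $\nu>0$ as an open problem,
and we know of no later work on it.

We determine the exact range of validity of their theorem on ground states: it is
$\nu\le\nu_c$, for an explicit $\nu_c>0$. In that range we also prove uniqueness at
every mass. Moreover, we give a sharp existence result at each single mass, and we
settle the case $p=4$ completely.

The main obstacle is that the symmetric decreasing rearrangement increases a repulsive
Coulomb energy. We use instead a rearrangement that preserves the flux of $\na u$
through each level line. It leaves the kinetic and point interaction energy unchanged,
and it lowers the Coulomb energy. It also lowers the $L^p$ norm, but this loss can be
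absorbed by an increase of the frequency. Symmetry follows at each frequency where the
scale invariant action level is no larger than at all higher frequencies. The Pohozaev
identity and a comparison with the zero-energy Coulomb Green's function then show that
all frequencies have this property when $\nu\le\nu_c$.

Two questions remain open for $2<p<4$ and $\nu>\nu_c$. We do not prove symmetry or
uniqueness for masses below the value $\mu_1$ in Theorem \ref{th:sub}, and we do not
prove that the threshold $\nu^*$ is monotone in the mass. The analogous questions for
the action at frequencies below $\om_1$ are open as well.

\subsection*{Notation.}
We write $r=|x|$, $\|u\|_s=\|u\|_{L^s(\R^2)}$ and
\[
M(u):=\|u\|_2^2,\qquad P(u):=\|u\|_p^p,\qquad C(u):=\int\frac{|u|^2}{|x|}.
\]
Integrals without limits are over $\R^2$, and $c$ denotes positive constants.

\subsection{Setting and main results}
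Fix $\alpha\in\R$. Let $G:=K_0(r)/2\pi$ be the Green's function of $1-\Delta$, so that
$G=-\frac1{2\pi}\ln r-\theta+o(1)$ as $r\to0$, with $\theta=(\gamma-\ln2)/2\pi$.
The energy space is
\[
\D:=\{u=\phi+qG:\ \phi\in H^1(\R^2),\ q\in\C\},\qquad
\|u\|_\D^2:=\|\phi\|_{H^1}^2+|q|^2 ,
\]
and we write $q=q(u)$. The quadratic form of the linear operator is
\begin{equation}\label{eq:form}
Q_\nu(u):=\|\phi\|_{H^1}^2-M(u)+(\alpha+\theta)|q|^2+\nu C(u).
\end{equation}
By \eqref{eq:dec} below, this is the form of \cite[Proposition 1.1]{BG}. We set
\[
Q_\nu^\om:=Q_\nu+\om M,\qquad \om_\nu:=-\inf_{u\ne0}\frac{Q_\nu(u)}{M(u)},\qquad
\nu_c:=e^{-2\pi\alpha-2\gamma}.
\]
We shall see that $\om_\nu>0$ for $\nu<\nu_c$ and $\om_\nu=0$ for $\nu\ge\nu_c$.

\begin{definition}
A \emph{ground state at mass} $\mu>0$ is a minimizer of
$F_\nu:=\frac12Q_\nu-\frac1pP$ on $\{u\in\D:M(u)=\mu\}$. The infimum is denoted by
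$\F_\nu(\mu)$.
\end{definition}

\begin{definition}
A \emph{minimizer of the action at frequency} $\om>\om_\nu$ is a minimizer of
$S_\nu^\om:=F_\nu+\frac\om2M$ on the Nehari manifold
$N_\nu^\om:=\{u\in\D\setminus\{0\}:Q_\nu^\om(u)=P(u)\}$. The infimum is denoted by
$d_\nu(\om)$.
\end{definition}

Minimizers of the action are \emph{bound states}, that is, nonzero critical points of
$S_\nu^\om$. We call $u\in\D$ a \emph{peak} if it is positive, radially symmetric and
strictly decreasing, with $q(u)>0$. Uniqueness, positivity and the property of being a
peak are understood up to a constant phase factor.

The first result is about the subcritical case.

\begin{theorem}\label{th:sub}
Let $2<p<4$ and $\alpha,\nu\in\R$.
\begin{itemize}
\item[(i)] There is a function $\nu^*:(0,\infty)\to(\nu_c,\infty)$, depending only on
$p$ and $\alpha$, such that ground states at mass $\mu$ exist if and only if
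$\nu\le\nu^*(\mu)$. Moreover,
\[
\lim_{\mu\to0}\nu^*(\mu)=\nu_c,\qquad \lim_{\mu\to\infty}\nu^*(\mu)=\infty .
\]
In particular, ground states exist for every mass if and only if $\nu\le\nu_c$.
All ground states are positive and have a logarithmic singularity at the origin.
\item[(ii)] If $\nu\le\nu_c$, then for every $\mu>0$ the ground state is unique and is
a peak.
\item[(iii)] If $\nu>\nu_c$, there is $\mu_1>0$ such that for every $\mu\ge\mu_1$ the
ground state exists, is unique and is a peak.
\end{itemize}
\end{theorem}

In the critical case we describe all ground states. Let $\Phi\in H^1(\R^2)$ be the
positive radial solution of $-\Delta\Phi+\Phi=\Phi^{p-1}$.

\begin{theorem}\label{th:crit}
Let $p=4$ and $\alpha,\nu\in\R$. If $\nu\le\nu_c$, ground states at mass $\mu$ exist if
and only if $0<\mu<\|\Phi\|_2^2$. If $\nu>\nu_c$, there is $\mu_1\in(0,\|\Phi\|_2^2)$
such that they exist if and only if $\mu_1\le\mu<\|\Phi\|_2^2$. Whenever it exists,
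the ground state is unique and is a peak.
\end{theorem}

Both theorems are deduced from the following one.

\begin{theorem}\label{th:act}
Let $p>2$ and $\alpha,\nu\in\R$.
\begin{itemize}
\item[(i)] There is a function $\hat\nu:(0,\infty)\to(\nu_c,\infty)$, depending only on
$p$ and $\alpha$, such that minimizers of the action at frequency $\om>\om_\nu$ exist
if and only if $\nu\le\hat\nu(\om)$. It tends to $\nu_c$ as $\om\to0$ and to $\infty$
as $\om\to\infty$.
\item[(ii)] If $\nu>\nu_c$, then $\om^{-2/(p-2)}d_\nu(\om)$ has a unique global minimum
point $\om_1>0$. Set $\Lambda:=[\om_1,\infty)$ in this case, and
$\Lambda:=(\om_\nu,\infty)$ if $\nu\le\nu_c$. For every $\om\in\Lambda$ there is a
unique minimizer $u_\om$ of the action, and it is a peak.
\item[(iii)] The map $\Lambda\ni\om\mapsto u_\om\in\D$ is $C^1$, and
\begin{equation}\label{eq:slope}
\frac{\mathrm d}{\mathrm d\om}M(u_\om)>\frac{p(4-p)}{2(p-2)}\,\frac{M(u_\om)^2}{P(u_\om)} .
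\end{equation}
\end{itemize}
\end{theorem}

The mass $\mu_1$ in Theorems \ref{th:sub} and \ref{th:crit} is $M(u_{\om_1})$.

\section{Preliminaries}

\subsection{The quadratic form and the Green's functions}
The space $\D$ embeds in $L^s$ for $2\le s<\infty$, and compactly in $L^s_{loc}$. Its
subspace $\D_r$ of real radial functions embeds compactly in $L^p$. Since
$|x|^{-1}\in L^{3/2}_{loc}$ vanishes at infinity, $C$ is weakly sequentially continuous
on $\D$. So is $|q|^2$, and hence $C(u)+|q|^2\le\ep\|u\|_\D^2+c_\ep M(u)$ for every
$\ep>0$. Thus $\om_\nu$ is finite and $Q_\nu^\om$ is coercive on $\D$ for
$\om>\om_\nu$.

Spreading test functions shows that $\om_\nu\ge0$. If $\nu<0$, the test function
$e^{\nu r}$ gives $\om_\nu\ge\nu^2$. If $\om_\nu>0$, the infimum defining it is
attained: a normalized minimizing sequence cannot converge weakly to $0$, as this
would give $\liminf Q_\nu\ge0$, and $Q_\nu^{\om_\nu}\geq0$ is weakly lower
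semicontinuous.

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:green}
Let $u\in\D$ be real and $q=q(u)$.
\begin{itemize}
\item[(i)] If $-\Delta u=f$ in $\R^2\setminus\{0\}$ with $f\in L^{3/2}+L^2$, then
$-\Delta u=f+q\delta_0$ in $\R^2$. Moreover,
$u=-\frac q{2\pi}\ln r+b+O(r^{1/2})$ as $r\to0$ for some $b\in\R$, and
\begin{equation}\label{eq:green}
Q_0(u,v)=\int fv+(\alpha q-b)\,q(v)\qquad\text{for all real }v\in\D .
\end{equation}
If $u$ is radial, then $-2\pi ru'=q+\int_{|x|<r}f=q+O(r^{1/2})$.
\item[(ii)] If $u=-\frac q{2\pi}\ln r+b+o(1)$ as $r\to0$, then
\begin{equation}\label{eq:ren}
Q_0(u)=\lim_{\ep\to0}\Big(\int_{|x|>\ep}|\na u|^2+\frac{q^2}{2\pi}\ln\ep\Big)
-2qb+\alpha q^2 .
\end{equation}
\item[(iii)] If $v\in\D$ is real and vanishes near $0$, then
$Q_0(u,v)=\int\na u\cdot\na v$.
\end{itemize}
\end{lemma}

For $\la>0$ and $\nu>-\sqrt\la$, let $\G_{\la,\nu}$ be the Green's function of
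$-\Delta+\nu/r+\la$ with pole at $0$. We recall from \cite{BG} that it is positive,
decays exponentially, and equals $-\frac1{2\pi}\ln r-\theta_{\la,\nu}+o(1)$ as $r\to0$
for an explicit constant $\theta_{\la,\nu}$. In particular,
$\theta_{\la,0}=\theta+\frac1{4\pi}\ln\la$. For $\nu>0$ we also allow $\la=0$. By
Bessel's equation,
\[
\G_{0,\nu}=g_\nu:=\frac1\pi K_0(2\sqrt{\nu r}),\qquad
\theta_{0,\nu}=\frac{\ln\nu+2\gamma}{2\pi}.
\]
Since $\int_0^\infty sK_0(s)^2\ud s=\frac12$, we have
\begin{equation}\label{eq:g}
\nu C(g_\nu)=\frac1{2\pi},\qquad
\eta_\nu:=\alpha+\theta_{0,\nu}=\frac1{2\pi}\ln\frac\nu{\nu_c}.
\end{equation}
In all cases $(1-\Delta)(\G_{\la,\nu}-G)\in L^{3/2}$, so $\G_{\la,\nu}\in\D$ with $q=1$.
By \eqref{eq:green}, $Q_\nu^\la(\G_{\la,\nu},v)=(\alpha+\theta_{\la,\nu})q(v)$ for real
$v$. Therefore, for $\phi\in H^1$,
\begin{equation}\label{eq:dec}
Q_\nu^\la(\phi+q\G_{\la,\nu})=\|\na\phi\|_2^2+\nu C(\phi)+\la M(\phi)
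+(\alpha+\theta_{\la,\nu})|q|^2 .
\end{equation}
Taking $\la=0$ shows that $\om_\nu=0$ for $\nu\ge\nu_c$ and that
$Q_{\nu_c}(g_{\nu_c})=0$. Hence $\om_\nu>0$ for $\nu<\nu_c$.

\begin{lemma}\label{lem:pos}
Let $\om>\om_\nu$ and $0\le f\in L^2$, $f\ne0$. If $u\in\D$ is real and
$Q_\nu^\om(u,v)=\int fv$ for all real $v\in\D$, then $q(u)>0$ and $u>0$.
\end{lemma}

\begin{proof}
Write $u=\phi+q\G_{\om,\nu}$ and use \eqref{eq:dec}. Testing with the negative part of
$\phi$ gives $\phi\ge0$. Testing with $\G_{\om,\nu}$ gives
$q\,Q_\nu^\om(\G_{\om,\nu})=\int f\G_{\om,\nu}>0$.
\end{proof}

\subsection{Positive bound states and the Pohozaev identity}
Let $u$ be a positive bound state at frequency $\om>\om_\nu$. By Lemmas
\ref{lem:green} and \ref{lem:pos}, $q=q(u)>0$ and
\begin{equation}\label{eq:el}
-\Delta u+\Big(\frac\nu r+\om\Big)u=u^{p-1}\quad(r>0),\qquad
u=q\Big(\alpha-\frac{\ln r}{2\pi}\Big)+O(r^{1/2})\quad(r\to0).
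\end{equation}
By standard elliptic theory, $u$ is real analytic for $r>0$ and decays exponentially.
By Harnack's inequality and gradient estimates, $|\na u|\le cu$ for $r\ge1$.

If $u$ is radial, then
\begin{equation}\label{eq:first}
(r^2u'^2)'=r^2\Big(\frac\nu r+\om-u^{p-2}\Big)(u^2)' .
\end{equation}
Integration over $(0,\infty)$ gives the Pohozaev identity
\begin{equation}\label{eq:poh}
\Pi(u):=\frac{q^2}{2\pi}-\nu C(u)=2\om M(u)-\frac4pP(u).
\end{equation}

\begin{lemma}\label{lem:Pi}
If $\nu\le\nu_c$, every positive, radial, nonincreasing bound state at frequency
$\om>\om_\nu$ satisfies $\Pi(u)>0$.
\end{lemma}

\begin{proof}
This is obvious for $\nu\le0$. For $\nu>0$, let $Y:=2\pi r(ug_\nu'-u'g_\nu)$. Then
\[
Y(0^+)=-q\eta_\nu\ge0,\qquad Y(\infty)=0,\qquad Y'=2\pi r\,ug_\nu\,(u^{p-2}-\om).
\]
So $Y$ first increases and then decreases, and it is positive. Hence $u/g_\nu$
decreases strictly from its limit $q$ at $0$. By \eqref{eq:g},
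$\nu C(u)<q^2\nu C(g_\nu)=q^2/2\pi$.
\end{proof}

\subsection{A flux-preserving rearrangement}
Rearrangements that keep the Dirichlet integral, rather than the measure of the level
sets, go back to Hersch's transplantations \cite{Her} and to Kohler-Jobin \cite{KJ}.
The following variant is normalized at the singularity. Here and later we use
\emph{Chebyshev's inequality}: two monotone functions of one variable have nonnegative
covariance if they are monotone in the same direction, and nonpositive covariance
otherwise. For a measure with positive density, the inequality is strict if one
function is strictly monotone and the other is not constant.

\begin{proposition}\label{prop:rearr}
Let $u$ be a positive bound state at frequency $\om>\om_\nu$. There are a radial
$u^\sharp\in\D$ and $\kappa\in(0,1]$ such that
\[
Q_0(u^\sharp)=Q_0(u),\qquad P(u^\sharp)=\kappa P(u),\qquad
M(u^\sharp)\le\kappa M(u),\qquad C(u^\sharp)\le C(u).
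\]
If $C(u^\sharp)=C(u)$, then $u$ is radial and nonincreasing.
\end{proposition}

\begin{proof}
\textit{Step 1: two isoperimetric inequalities.}
Let $f:=u^{p-1}-(\nu/r+\om)u\in L^1\cap L^{3/2}$. For $t>0$ put
$\Omega_t:=\{u>t\}\cup\{0\}$ and
\[
A(t):=|\Omega_t|,\qquad B(t):=\int_{\Omega_t}\frac1{|x|},\qquad
I(t):=q+\int_{\Omega_t}f .
\]
These functions are continuous, since level sets of $u$ are null sets by analyticity.
The regular values of $u$ form an open set of full measure, on which
\[
I=\int_{\partial\Omega_t}|\na u|,\qquad -A'=\int_{\partial\Omega_t}\frac1{|\na u|},
\qquad -B'=\int_{\partial\Omega_t}\frac1{|x||\na u|}.
\]
The set $\widetilde\Omega_t:=\{z\in\C:z^2\in\Omega_t\}$ has area $B(t)/2$ and perimeter
$\int_{\partial\Omega_t}|x|^{-1/2}$. The Cauchy--Schwarz inequality and the
isoperimetric inequality for $\Omega_t$ and $\widetilde\Omega_t$ give, at regular values,
\begin{equation}\label{eq:iso}
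-IA'\ge4\pi A,\qquad -IB'\ge2\pi B .
\end{equation}
In particular, $1/I$ is locally integrable. By \eqref{eq:el}, as $t\to\infty$ the set
$\Omega_t$ lies between two centred discs of radii $e^{2\pi(\alpha-t/q)}(1+o(1))$.
By H\"older's inequality, $I(t)=q+O(e^{-ct})$.

\textit{Step 2: definition of $u^\sharp$.} Define $\rho(t)>0$ by
\[
\ln\rho(t):=2\pi\Big(\alpha-\frac tq\Big)
+2\pi\int_t^\infty\Big(\frac1{I(s)}-\frac1q\Big)\ud s ,
\]
so that $(\ln\rho)'=-2\pi/I$ almost everywhere. Let $u^\sharp(r)$ be the inverse
function of $\rho$, extended by $0$ for $r\ge\rho(0^+)$ if this limit is finite. The
functions $\pi\rho^2/A$ and $2\pi\rho/B$ tend to $1$ as $t\to\infty$. They are
nondecreasing by \eqref{eq:iso}; possible singular parts of the derivatives of $A$ and
$B$ have the favourable sign. Therefore
\[
k:=\pi\rho^2/A\le1,\qquad 2\pi\rho\le B .
\]
By the layer cake formula and Chebyshev's inequality for $k(t)$ and $t^{p-2}$,
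\[
\frac{M(u^\sharp)}{M(u)}=\frac{\int_0^\infty k\,tA\ud t}{\int_0^\infty tA\ud t}
\le\frac{\int_0^\infty k\,t^{p-1}A\ud t}{\int_0^\infty t^{p-1}A\ud t}
=\frac{P(u^\sharp)}{P(u)}=:\kappa\le1 .
\]
Similarly, $C(u)-C(u^\sharp)=\int_0^\infty2t(B-2\pi\rho)\ud t\ge0$. If this vanishes,
then $B=2\pi\rho$, and the second inequality in \eqref{eq:iso} is an equality at every
regular value. Then $\widetilde\Omega_t$ is a disc. It is centred at $0$, being
invariant under $z\mapsto-z$. So $\Omega_t$ is a centred disc for a dense set of $t$,
and $u$ is radial and nonincreasing.

\textit{Step 3: the quadratic form.} Since $I$ is continuous,
$-2\pi r(u^\sharp)'=I(u^\sharp)$ where $u^\sharp>0$. Hence
$\int_{|x|>\rho(T)}|\na u^\sharp|^2=\int_0^TI\ud t$, and as $r\to0$
\[
u^\sharp=q\Big(\alpha-\frac{\ln r}{2\pi}\Big)+O(r^c),\qquad
(u^\sharp)'=-\frac q{2\pi r}+O(r^{c-1}).
\]
Thus $u^\sharp\in\D$ and $q(u^\sharp)=q$. By \eqref{eq:ren}, Fubini's theorem and
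\eqref{eq:green},
\[
Q_0(u^\sharp)=\lim_{T\to\infty}\Big(\int_0^TI\ud t+\frac{q^2}{2\pi}\ln\rho(T)\Big)
-\alpha q^2=\int_0^\infty(I-q)\ud t=\int fu=Q_0(u). \qedhere
\]
\end{proof}

\section{Minimizers of the action: proof of Theorem \ref{th:act}}

\subsection{The scale invariant level}
For $\om>\om_\nu$ define
\[
R_\nu^\om(u):=\frac{Q_\nu^\om(u)}{(\om P(u))^{2/p}},\qquad
\sigma_\nu(\om):=\inf_{\D\setminus\{0\}}R_\nu^\om,\qquad
\sigma_\infty:=\inf_{\phi\in H^1\setminus\{0\}}\frac{\|\phi\|_{H^1}^2}{\|\phi\|_p^2}.
\]
The last infimum is attained by $\Phi$ \cite{Kwo,Wei}. The minimizers of the action are
the minimizers of $R_\nu^\om$ that lie on $N_\nu^\om$, and
\begin{equation}\label{eq:d}
d_\nu(\om)=\frac{p-2}{2p}\,\sigma_\nu(\om)^{\frac p{p-2}}\,\om^{\frac2{p-2}} .
\end{equation}
By coercivity, $\sigma_\nu(\om)$ is positive and jointly continuous on
$\{\om>\om_\nu\}$. It is nondecreasing in $\nu$. If $u(x)=v(\sqrt\om\,x)$ and
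$v=\phi+qG$, then \eqref{eq:dec} with zero Coulomb charge gives
\begin{equation}\label{eq:scal}
R_\nu^\om(u)=\frac{\|\phi\|_{H^1}^2+(\alpha+\theta_{\om,0})|q|^2+\nu\om^{-1/2}C(v)}
{\|v\|_p^2}.
\end{equation}
Thus dilation changes $(\om,\nu,\alpha)$ into
$(1,\nu/\sqrt\om,\alpha+\frac1{4\pi}\ln\om)$. For $\nu>0$ it preserves $\eta_\nu$.

\begin{lemma}\label{lem:basic}
Let $\nu\in\R$ and $\om>\om_\nu$.
\begin{itemize}
\item[(i)] Any nonzero weak limit of a minimizing sequence for $R_\nu^\om$ is a
minimizer. One has $\sigma_\nu(\om)\le\sigma_\infty$, and minimizers exist if the
inequality is strict.
\item[(ii)] Up to a phase, every minimizer is positive and has $q>0$.
\item[(iii)] $\sigma_\nu(\om)<\sigma_\infty$ for large $\om$, and
$\sigma_\nu(\om)\to\sigma_\infty$ as $\om\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Translating $\Phi$ to infinity in \eqref{eq:scal} gives
$\sigma_\nu(\om)\le\sigma_\infty$. Let $u_n\deb u$ be a minimizing sequence, normalized
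by $P(u_n)=1$, and let $t=P(u)$. We have
$Q_\nu^\om(u_n)=Q_\nu^\om(u)+Q_\nu^\om(u_n-u)+o(1)$, and $P(u_n-u)\to1-t$ by the
Brezis--Lieb lemma \cite{BL}. Hence $1\ge t^{2/p}+(1-t)^{2/p}$, so $t\in\{0,1\}$. If
$t=1$, then $u$ is a minimizer. If $t=0$, then $q(u_n)\to0$ and $C(u_n)\to0$, so
$\sigma_\nu(\om)\ge\sigma_\infty$.

(ii) Let $u=\phi+q\G_{\om,\nu}$ be a minimizer and $\hat u:=|\phi|+|q|\G_{\om,\nu}$.
Then $|u|\le\hat u$, and $Q_\nu^\om(\hat u)\le Q_\nu^\om(u)$ by \eqref{eq:dec}. So
$\hat u$ is a minimizer and $|u|=\hat u$. Lemma \ref{lem:pos}, applied to $\hat u$,
gives $q\ne0$. Then $|u|=\hat u$ forces $\phi/q\ge0$.

(iii) Put $\beta:=\alpha+\theta_{\om,0}\sim\frac1{4\pi}\ln\om$. By convexity,
$\|\Phi+qG\|_p^2\ge\|\Phi\|_p^2+cq$ for $q>0$. Choose $v=\Phi+qG$ with
$q=c\sigma_\infty/2\beta$ in \eqref{eq:scal}. The numerator minus $\sigma_\infty$ times
the denominator is at most $-c^2\sigma_\infty^2/4\beta+O(\om^{-1/2})$, which is
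negative for large $\om$. The limit follows from $C(v)\le c\|v\|_\D^2$ and
\[
\|v\|_p^2\le\big(\sigma_\infty^{-1}+\beta^{-1}\|G\|_p^2\big)
\big(\|\phi\|_{H^1}^2+\beta|q|^2\big). \qedhere
\]
\end{proof}

The next lemma gives both nonexistence at small frequency and compactness at the
threshold.

\begin{lemma}\label{lem:escape}
Let $\nu_n\ge\nu_0>\nu_c$, $\om_n>0$ and $u_n\in\D$ satisfy $\om_nP(u_n)=1$ and
$R_{\nu_n}^{\om_n}(u_n)\le\sigma_\infty$. Then $\nu_n/\sqrt{\om_n}$ is bounded. If
moreover $\om_n\to\om\in(0,\infty)$, then $u_n$ does not converge weakly to $0$ in $\D$.
\end{lemma}

\begin{proof}
Dilate to frequency $1$, and call $v_n$ and $a_n=\nu_n/\sqrt{\om_n}$ the new functions
and Coulomb charges. Write $v_n=\phi_n+q_n\G_n$ with $\G_n:=\G_{1,a_n}$. The
differences $G-\G_n$ and $g_{a_n}-\G_n$ are $H^1$ supersolutions for
$-\Delta+a_n/r+1$, so $\G_n\le\min\{G,g_{a_n}\}$. By \eqref{eq:dec},
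\begin{equation}\label{eq:esc1}
\|\phi_n\|_{H^1}^2+a_nC(\phi_n)+\beta_n|q_n|^2\le\sigma_\infty,\qquad\|v_n\|_p=1,
\end{equation}
where $\beta_n$ is the value of the dilated form at $\G_n$. Formula \eqref{eq:dec} with
$\la=0$ gives $\beta_n\ge\eta_{\nu_n}\ge\eta_{\nu_0}>0$. Hence $v_n$ is bounded in
$L^s$ for all $s\in[2,\infty)$. Also $q_n\ne0$, since otherwise
$\|\phi_n\|_{H^1}^2\ge\sigma_\infty$ and $C(\phi_n)>0$.

By convexity, $\|\phi_n\|_p^2\ge1-2|q_n|\int|v_n|^{p-1}\G_n$. Inserting this in
\eqref{eq:esc1}, we get
\[
a_nC(\phi_n)+\beta_n|q_n|^2\le
2\sigma_\infty|q_n|\int|v_n|^{p-2}\G_n\big(|q_n|\G_n+|\phi_n|\big).
\]
We absorb $\phi_n$ into the Coulomb term by Young's inequality and divide by $|q_n|^2$:
\[
\eta_{\nu_0}\le2\sigma_\infty\int|v_n|^{p-2}\G_n^2
+\frac{\sigma_\infty^2}{a_n}\int|x||v_n|^{2p-4}\G_n^2 .
\]
If $a_n\to\infty$ along a subsequence, then $\G_n\to0$ pointwise. If
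$\om_n\to\om\in(0,\infty)$ and $u_n\deb0$, then $a_n$ is bounded away from $0$ and
$v_n\to0$ in $L^s_{loc}$. In both cases the right-hand side tends to $0$, by
$\G_n\le G$ and H\"older's inequality. This is a contradiction.
\end{proof}

Consequently, for every $\nu_0>\nu_c$ there is $c(\nu_0)$ such that
\begin{equation}\label{eq:nonex}
\sigma_\nu(\om)=\sigma_\infty\qquad\text{whenever}\quad
\nu\ge\max\{\nu_0,\,c(\nu_0)\sqrt\om\}.
\end{equation}

\subsection{Radial symmetry}
For a positive radial bound state $u$ at frequency $\om$, set
\[
L_u(v,w):=Q_\nu^\om(v,w)-(p-1)\int u^{p-2}vw,\qquad
X_u:=\Big\{v\in\D_r:\int u^{p-1}v=0\Big\},
\]
and $L_u(v):=L_u(v,v)$. Note that $L_u(u,v)=-(p-2)\int u^{p-1}v$.

\begin{definition}
Let $\om>\om_\nu$. We denote by $\B_\om$ the set of positive, radial, nonincreasing
bound states $u$ at frequency $\om$ such that $\Pi(u)\ge0$ and $L_u\ge0$ on $X_u$. We
call $\om$ \emph{admissible} if $\sigma_\nu(\om')\ge\sigma_\nu(\om)$ for all
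$\om'\ge\om$.
\end{definition}

By analyticity, the elements of $\B_\om$ are strictly decreasing, so they are peaks.

\begin{proposition}\label{prop:sym}
If $\om$ is admissible, minimizers of the action exist, and every positive minimizer
$u$ belongs to $\B_\om$. If $\om$ is also a local minimum point of $\sigma_\nu$, then
$\Pi(u)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, $\sigma_\nu(\om)<\sigma_\infty$ and minimizers exist. For
$\nu\le0$ and any $\om>\om_\nu$, positive minimizers are radial and decreasing: see
\cite[Theorem 1.5]{BG} for $\nu<0$ and \cite{ABCT,FGI} for $\nu=0$.

Let $\nu>0$. Take $u^\sharp$ and $\kappa$ from Proposition \ref{prop:rearr} and put
$\om':=\om/\kappa\ge\om$. Then $\om'P(u^\sharp)=\om P(u)$ and
$\om'M(u^\sharp)\le\om M(u)$. Therefore
\[
\sigma_\nu(\om)\le\sigma_\nu(\om')\le R_\nu^{\om'}(u^\sharp)
\le\sigma_\nu(\om)-\nu\,\frac{C(u)-C(u^\sharp)}{(\om P(u))^{2/p}} .
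\]
So $C(u^\sharp)=C(u)$, and $u$ is radial and nonincreasing.

For any $\nu$, the second variation of $R_\nu^\om$ gives $L_u\ge0$ on $X_u$. By
\eqref{eq:poh},
\[
\frac{\partial}{\partial\om'}R_\nu^{\om'}(u)\Big|_{\om'=\om}
=\frac{\Pi(u)}{2\om\,(\om P(u))^{2/p}} .
\]
Since $R_\nu^{\om'}(u)\ge\sigma_\nu(\om')\ge R_\nu^\om(u)$ for $\om'\ge\om$, we get
$\Pi(u)\ge0$. At a local minimum point these inequalities hold on both sides of $\om$,
and $\Pi(u)=0$.
\end{proof}

\subsection{Uniqueness and continuation}
Combining a Morse index bound with scaling identities is a familiar route to
nondegeneracy and to monotonicity of the mass; see \cite{CGNT,HS}. Here the Coulomb
term is controlled through the sign of $\Pi$.

Let $u\in\B_\om$, and let $\zeta$ be continuous on $[0,\infty)$ with
$\zeta u^2\in L^1(\R^2)$. We put
\[
\bar\zeta:=\frac1{M(u)}\int\zeta u^2,\qquad
\Pi_u[\zeta]:=\zeta(0)\frac{q^2}{2\pi}-\nu\int\frac{\zeta u^2}{|x|}.
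\]

\begin{lemma}\label{lem:cheb}
If $\zeta$ is nonincreasing and not constant, then $\Pi_u[\zeta]>\bar\zeta\,\Pi(u)$.
\end{lemma}

\begin{proof}
We have $\zeta(0)>\bar\zeta$. If $\nu\le0$, it suffices to add that
$\int\zeta u^2/|x|\ge\bar\zeta\,C(u)$ by Chebyshev's inequality. If $\nu>0$, then
$\Pi_u[\zeta]>\zeta(0)\Pi(u)\ge\bar\zeta\,\Pi(u)$.
\end{proof}

\begin{proposition}\label{prop:uniq}
The set $\B_\om$ has at most one element.
\end{proposition}

\begin{proof}
Let $u_1\ne u_2$ belong to $\B_\om$, and let $w=u_1-u_2$. For a component
$J\subset(0,\infty)$ of $\{w>0\}$, let $w_J\in\D_r$ equal $w$ on $J$ and $0$ elsewhere.
One of $w_J$ and $w-w_J$ vanishes near the origin. By Lemma \ref{lem:green}(iii),
$L_{u_1}(w_J)=L_{u_1}(w,w_J)$. By strict convexity of $t^{p-1}$,
\[
L_{u_1}(w_J)=\int\big(u_1^{p-1}-u_2^{p-1}-(p-1)u_1^{p-2}w\big)w_J<0 .
\]
Different components give $L_{u_1}$-orthogonal functions, and $X_{u_1}$ has codimension
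one. So $\{w>0\}$ has at most one component. Exchanging the indices, the same holds for
$\{w<0\}$.

The Wronskian $Y=r(u_1u_2'-u_1'u_2)$ vanishes at $\infty$, and at $0$ by \eqref{eq:el}.
Its derivative $ru_1u_2(u_1^{p-2}-u_2^{p-2})$ has the sign of $w$. Hence $Y$ does not
change sign, and we may assume that $z:=u_1/u_2$ is nonincreasing. It is not constant,
by the equation. Lemma \ref{lem:cheb} with $u=u_2$ and $\zeta=z^2$ gives
\[
\frac{\Pi(u_1)}{M(u_1)}>\frac{\Pi(u_2)}{M(u_2)} .
\]
Next, $\int u_1^{p-1}u_2=Q_\nu^\om(u_1,u_2)=\int u_1u_2^{p-1}$. We apply Chebyshev's
inequality for the measure $u_1u_2\ud x$, first to $z$ and $u_1^{p-2}$, then to $1/z$
and $u_2^{p-2}$:
\[
\frac{P(u_1)}{M(u_1)}\ge\frac{\int u_1^{p-1}u_2}{\int u_1u_2}
=\frac{\int u_1u_2^{p-1}}{\int u_1u_2}\ge\frac{P(u_2)}{M(u_2)} .
\]
These inequalities contradict \eqref{eq:poh}, by which $(\Pi+\frac4pP)/M=2\om$ for both
functions.
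\end{proof}

\begin{lemma}\label{lem:lin}
Let $u\in\B_\om$. Then $L_u$ has trivial kernel on $\D_r$. If $v\in\D_r$ satisfies
$L_u(v,w)=-\int uw$ for all $w\in\D_r$, then $\zeta:=v/u$ satisfies
\begin{equation}\label{eq:lin}
\Pi_u[\zeta]>\bar\zeta\,\Pi(u),\qquad \frac4pP(u)\,\bar\zeta>\frac{4-p}{p-2}M(u).
\end{equation}
\end{lemma}

\begin{proof}
We treat both claims together. Let $s\in\{0,1\}$, and let $v\in\D_r\setminus\{0\}$
satisfy $L_u(v,w)=-s\int uw$ for all $w\in\D_r$. Then $v$ and $v'$ decay exponentially.
By Lemma \ref{lem:green}, $v$ has the expansion in \eqref{eq:el} with $q(v)$ in place
of $q$. Thus $\zeta=v/u=q(v)/q+O(r^{1/2})$ near $0$, and
\begin{equation}\label{eq:zeta}
-\operatorname{div}(u^2\na\zeta)=(p-2)u^p\zeta-su^2\qquad(r>0).
\end{equation}
Both $ru^2\zeta'$ and $ru^2\zeta\zeta'$ tend to $0$ at $0$ and at $\infty$. By
\eqref{eq:zeta}, $\zeta$ is not constant.

\textit{Step 1: monotonicity of $\zeta$.} Suppose that $J$ is a component of
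$\{\zeta'>0\}$, which we identify with the corresponding annulus. Let $\xi$ be the
continuous function equal to $\zeta-m$ on $J$ and locally constant elsewhere, with $m$
chosen so that $\int u^p\xi=0$. Then $u\xi\in X_u$. We insert
$|\na(u\xi)|^2=u^2|\na\xi|^2+\na u\cdot\na(u\xi^2)$ in \eqref{eq:ren} and integrate by
parts. The boundary term at $r=\ep$ is $\xi(0)^2q^2(\alpha-\frac{\ln\ep}{2\pi})+o(1)$,
and it cancels the remaining terms of \eqref{eq:ren}. So
\begin{equation}\label{eq:gsr}
0\le L_u(u\xi)=\int_Ju^2|\na\zeta|^2-(p-2)\int u^p\xi^2 .
\end{equation}
Let $m_J$ be the mean of $\zeta$ on $J$ for the measure $u^p\ud x$. Multiplying
\eqref{eq:zeta} by $\zeta-m_J$ and integrating over $J$, we get
\[
\int_Ju^2|\na\zeta|^2=(p-2)\int_Ju^p(\zeta-m_J)^2-s\int_Ju^p(\zeta-m_J)u^{2-p}.
\]
The last integral is positive by Chebyshev's inequality. Moreover,
$\int_Ju^p(\zeta-m_J)^2\le\int u^p\xi^2$. Equality requires $m=m_J$ and $\xi=0$ outside
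$J$. This forces $J=(0,\infty)$, because $\zeta\ne m_J$ at the endpoints of $J$. In
view of \eqref{eq:gsr}, we conclude that $s=0$ and $J=(0,\infty)$. In that case we
replace $v$ by $-v$. Thus we may always assume that $\zeta$ is nonincreasing, and Lemma
\ref{lem:cheb} gives the first inequality in \eqref{eq:lin}.

\textit{Step 2: the linearized Pohozaev identity.} The equations for $u$ and $v$ give
\[
(r^2u'v')'=r^2\Big[\Big(\frac\nu r+\om\Big)(uv)'-(u^{p-1}v)'+s\,uu'\Big].
\]
Testing the equation for $v$ with $u$ gives $(p-2)\int u^p\zeta=sM(u)$. Integrating the
previous identity, we obtain
\[
\Pi_u[\zeta]=2\om M(u)\bar\zeta-2\int u^p\zeta+sM(u)
=2\om M(u)\bar\zeta-s\,\frac{4-p}{p-2}M(u).
\]
Together with $\Pi_u[\zeta]>\bar\zeta\,\Pi(u)$ and \eqref{eq:poh}, this yields
\[
\frac4pP(u)\bar\zeta>s\,\frac{4-p}{p-2}M(u).
\]
For $s=1$ this is the second inequality in \eqref{eq:lin}. For $s=0$ it says that
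$\bar\zeta>0$. But then Chebyshev's inequality gives
$0=\int u^p\zeta\ge\bar\zeta P(u)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:strict}
Every $u\in\B_\om$ satisfies $u'<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\nu\le0$. Then $(ru')'=ru(\nu/r+\om-u^{p-2})$ changes sign once, from negative to
positive. Since $ru'$ goes from $-q/2\pi$ to $0$, it is negative. Let now $\nu>0$. By
\eqref{eq:first},
\[
r^2u'(r)^2>\int_r^\infty t^2(\om-u^{p-2})\,|(u^2)'|\ud t .
\]
The right-hand side equals $\Pi(u)/2\pi\ge0$ at $r=0$. It first increases and then
decreases to $0$, so it is nonnegative.
\end{proof}

\begin{proposition}\label{prop:cont}
If $\B_{\om_0}\ne\emptyset$, then $\B_\om$ consists of one element $u_\om$ for every
$\om\ge\om_0$. The map $\om\mapsto u_\om$ is $C^1$ on $[\om_0,\infty)$ and satisfies
\eqref{eq:slope} and
\begin{equation}\label{eq:dP}
\frac{\mathrm d}{\mathrm d\om}P(u_\om)=\frac p{p-2}M(u_\om).
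\end{equation}
Moreover, $\Pi(u_\om)>0$ for $\om>\om_0$.
\end{proposition}

\begin{proof}
\textit{Step 1: local continuation.} Let $u\in\B_{\om_0}$. The form $L_u$ is a compact
perturbation of a coercive form, so it is invertible on $\D_r$ by Lemma \ref{lem:lin}.
We apply the implicit function theorem to the equation with nonlinearity $u_+^{p-1}$.
It gives a $C^1$ curve $w_\om\in\D_r$ of solutions through $u$. They are positive bound
states by Lemma \ref{lem:pos}. At $\om_0$, the derivative of the curve is the function
$v=u\zeta$ of Lemma \ref{lem:lin}. Hence, at $\om_0$,
\[
\frac{\mathrm dM}{\mathrm d\om}=2M\bar\zeta,\qquad
\frac{\mathrm dP}{\mathrm d\om}=\frac p{p-2}M,\qquad
\frac{\mathrm d\Pi}{\mathrm d\om}=2\Pi_u[\zeta]>2\bar\zeta\,\Pi .
\]
This gives \eqref{eq:slope} and \eqref{eq:dP} at $\om_0$. It also shows that
$\mathrm d\Pi/\mathrm d\om>0$ if $\Pi=0$. So in all cases $\Pi(w_\om)>0$ for $\om$
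slightly larger than $\om_0$.

We claim that $w_\om\in\B_\om$ for such $\om$. The space $X_u$ is the $L_u$-orthogonal
complement of $u$, so $L_u$ is coercive on it. This property is stable under
perturbation. As for monotonicity, $-2\pi rw_\om'=q(w_\om)+O(r^{1/2})$ uniformly in
$\om$, so $w_\om'<0$ on a fixed interval $(0,r_0]$. Bounded sets of $\D_r$ decay
uniformly at infinity, so $\nu/r+\om-w_\om^{p-2}>0$ on a fixed interval $[r_1,\infty)$.
There $rw_\om'$ increases to $0$ and is negative. On $[r_0,r_1]$ we use Lemma
\ref{lem:strict} and the $C^1$ convergence of $w_\om$ to $u$.

\textit{Step 2: global continuation.} Suppose that the curve $u_\om\in\B_\om$ is
defined and $C^1$ on $[\om_0,\bar\om)$ with $\bar\om<\infty$. Since
$(\om-\om_\nu)M\le Q_\nu^\om=P$, formula \eqref{eq:dP} shows that $P(u_\om)$ is
increasing and bounded. Thus $u_\om$ is bounded in $\D_r$. By the compact embedding in
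$L^p$ and the equation, it is precompact in $\D_r$. Every limit point as
$\om\to\bar\om$ is nonzero and belongs to $\B_{\bar\om}$. By Proposition
\ref{prop:uniq} there is only one, and Step 1 at $\bar\om$ extends the curve. Finally,
$\Pi\ge0$ along the curve and $\mathrm d\Pi/\mathrm d\om>0$ at every zero, so there is
no zero with $\om>\om_0$.
\end{proof}

We can now complete the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{th:act}]
\textit{Parts (ii) and (iii).} Let $\om>\om_\nu$. By Lemma \ref{lem:basic}(iii),
$\sigma_\nu$ attains its minimum over $[\om,\infty)$. Any minimum point $b$ is
admissible. If $b>\om$, then $b$ is a local minimum point, and Proposition
\ref{prop:sym} provides
\begin{equation}\label{eq:bad}
u\in\B_b\quad\text{with}\quad\Pi(u)=0 .
\end{equation}
If $\nu\le\nu_c$, Lemma \ref{lem:Pi} excludes \eqref{eq:bad}. So every $\om>\om_\nu$ is
admissible.

If $\nu>\nu_c$, then $\sigma_\nu=\sigma_\infty$ near $0$ by \eqref{eq:nonex}. Hence
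$\sigma_\nu$ has a smallest global minimum point $\om_1>0$. It is admissible,
$\B_{\om_1}=\{u_{\om_1}\}$ and $\Pi(u_{\om_1})=0$. Proposition \ref{prop:cont} excludes
\eqref{eq:bad} for $b>\om_1$. So $\om_1$ is the only global minimum point, and every
$\om\ge\om_1$ is admissible.

In both cases (ii) and (iii) follow from \eqref{eq:d}, Lemma \ref{lem:basic}(ii) and
Propositions \ref{prop:sym}, \ref{prop:uniq} and \ref{prop:cont}.

\textit{Part (i).} We have just shown that minimizers exist for $\nu\le\nu_c$, and that
$\sigma_{\nu_c}(\om)<\sigma_\infty$ for all $\om>0$. Define
\[
\hat\nu(\om):=\sup\{\nu\ge\nu_c:\sigma_\nu(\om)<\sigma_\infty\}.
\]
By continuity, $\hat\nu(\om)>\nu_c$. By \eqref{eq:nonex}, $\hat\nu$ is bounded on
bounded sets and tends to $\nu_c$ at $0$. By Lemma \ref{lem:basic}(iii), it tends to
$\infty$ at $\infty$.

Fix $\om$ and write $\hat\nu=\hat\nu(\om)$. Minimizers exist for
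$\nu_c\le\nu<\hat\nu$ by Lemma \ref{lem:basic}(i). For $\nu>\hat\nu$ there are none,
since
\[
R_\nu^\om(u)>R_{\hat\nu}^\om(u)\ge\sigma_\infty=\sigma_\nu(\om)
\qquad\text{for all }u\ne0 .
\]
Finally, let $\nu_n\uparrow\hat\nu$, and let $u_n$ minimize $R_{\nu_n}^\om$ with
$\om P(u_n)=1$. This sequence is bounded in $\D$ and is minimizing for
$R_{\hat\nu}^\om$. By Lemma \ref{lem:escape}, a subsequence has a nonzero weak limit.
This limit is a minimizer by Lemma \ref{lem:basic}(i).
\end{proof}

\section{Fixed mass ground states: proofs of Theorems \ref{th:sub} and \ref{th:crit}}

In this section $2<p\le4$. Let $d_\infty(\om)$ be given by \eqref{eq:d} with
$\sigma_\infty$ in place of $\sigma_\nu(\om)$. Then $d_\nu\le d_\infty$. If
$\nu\le\nu_c$, the form $Q_\nu^{\om_\nu}$ vanishes at some nonzero function. Using it as
a test function gives
\begin{equation}\label{eq:small}
d_\nu(\om)\le c\,(\om-\om_\nu)^{\frac p{p-2}}\qquad(\nu\le\nu_c).
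\end{equation}
Thus $d_\nu(\om)\to0$ as $\om\downarrow\om_\nu$, for every $\nu$. We set
\[
e_{\nu,\mu}(\om):=d_\nu(\om)-\frac{\om\mu}2,\qquad\om>\om_\nu .
\]
The next lemma adapts the duality between action and energy of Dovetta, Serra and Tilli
\cite{DoST}.

\begin{lemma}\label{lem:dual}
One has $\F_\nu(\mu)=\inf e_{\nu,\mu}$. The ground states at mass $\mu$ are exactly the
minimizers of the action whose frequency is a global minimum point of $e_{\nu,\mu}$.
\end{lemma}

\begin{proof}
Let $\om>\om_\nu$ and $v\in N_\nu^\om$, and choose $t>0$ with $M(tv)=\mu$. Then
\[
F_\nu(tv)=S_\nu^\om(tv)-\frac{\om\mu}2\le S_\nu^\om(v)-\frac{\om\mu}2 ,
\]
with equality only for $t=1$. Hence $\F_\nu(\mu)\le\inf e_{\nu,\mu}$.

Conversely, let $M(u)=\mu$ and $\om:=(P(u)-Q_\nu(u))/\mu$, so that
$F_\nu(u)=\frac{p-2}{2p}P(u)-\om\mu/2$. If $\om\le\om_\nu$, then
$F_\nu(u)>-\om_\nu\mu/2\ge\inf e_{\nu,\mu}$. If $\om>\om_\nu$, then $u\in N_\nu^\om$ and
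$F_\nu(u)\ge e_{\nu,\mu}(\om)$, with equality only if $u$ minimizes the action. Both
claims follow.
\end{proof}

Put $\mu_\infty:=\infty$ if $p<4$ and $\mu_\infty:=\|\Phi\|_2^2$ if $p=4$. For
$\nu>\nu_c$ put $\mu_1:=M(u_{\om_1})$.

\begin{proposition}\label{prop:mass}
The map $\om\mapsto M(u_\om)$ is an increasing bijection from $\Lambda$ onto
$(0,\mu_\infty)$ if $\nu\le\nu_c$, and onto $[\mu_1,\mu_\infty)$ if $\nu>\nu_c$. Each
$u_\om$ is the unique ground state at its mass. There are no ground states at mass
$\mu\ge\mu_\infty$.
\end{proposition}

\begin{proof}
On $\Lambda$ we have $d_\nu(\om)=\frac{p-2}{2p}P(u_\om)$. By \eqref{eq:dP},
$d_\nu'(\om)=M(u_\om)/2$, which is strictly increasing by \eqref{eq:slope}. By Lemma
\ref{lem:basic}(iii),
\[
\lim_{\om\to\infty}M(u_\om)=\lim_{\om\to\infty}\frac{2d_\nu(\om)}\om=\mu_\infty .
\]
For $p=4$ we used $\sigma_\infty^2=\|\Phi\|_4^4=2\|\Phi\|_2^2$. If $\nu\le\nu_c$, then
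\eqref{eq:small} gives $M(u_\om)\to0$ as $\om\downarrow\om_\nu$. In this case
$e_{\nu,\mu}$ is strictly convex, and we conclude by Lemma \ref{lem:dual}.

Let $\nu>\nu_c$. The function $h(\om):=d_\nu(\om_1)(\om/\om_1)^{2/(p-2)}$ is convex.
Since $\Pi(u_{\om_1})=0$, we have $h'(\om_1)=P(u_{\om_1})/(p\om_1)=\mu_1/2$. By the
definition of $\om_1$, for $\om<\om_1$ and $\mu\ge\mu_1$,
\[
d_\nu(\om)>h(\om)\ge d_\nu(\om_1)+\frac{\mu_1}2(\om-\om_1)
\ge d_\nu(\om_1)+\frac\mu2(\om-\om_1).
\]
So $e_{\nu,\mu}(\om)>e_{\nu,\mu}(\om_1)$. It therefore suffices to minimize
$e_{\nu,\mu}$ on $\Lambda$, where it is strictly convex, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Parts (ii) and (iii) are contained in Proposition \ref{prop:mass}. Positivity and the
logarithmic singularity follow from Lemmas \ref{lem:dual} and \ref{lem:basic}(ii). It
remains to construct $\nu^*$, and we may assume $\nu\ge\nu_c$.

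Since $p<4$, the function $d_\infty(\om)-\om\mu/2$ has a negative minimum $\Eps(\mu)$.
It is attained at a point $\tilde\om_\mu$ which tends to $\infty$ with $\mu$. We have
$\F_\nu(\mu)\le\Eps(\mu)<0$, while $e_{\nu,\mu}$ tends to $0$ at $0$ and to $\infty$ at
$\infty$. So $e_{\nu,\mu}$ attains its minimum, and every minimum point $\om$ satisfies
\[
\frac{\om\mu}2\ge|\Eps(\mu)|,\qquad
\frac{d_{\nu_c}(\om)}\om\le\frac{d_\nu(\om)}\om<\frac\mu2 .
\]
By the proof of Proposition \ref{prop:mass}, $d_{\nu_c}(\om)/\om$ increases strictly
from $0$ to $\infty$. Hence the minimum points lie in a compact interval
$[\underline\om_\mu,\overline\om_\mu]\subset(0,\infty)$ independent of $\nu$, with
$\overline\om_\mu\to0$ as $\mu\to0$. In particular, $\F_\nu(\mu)$ is continuous and
nondecreasing in $\nu\ge\nu_c$. Define
\[
\nu^*(\mu):=\sup\{\nu\ge\nu_c:\F_\nu(\mu)<\Eps(\mu)\}.
\]
If $\sigma_\nu(\tilde\om_\mu)<\sigma_\infty$, then $\F_\nu(\mu)<\Eps(\mu)$. In turn,
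$\F_\nu(\mu)<\Eps(\mu)$ implies $\sigma_\nu(\om)<\sigma_\infty$ at every minimum point
$\om$. Therefore
\[
\nu_c<\hat\nu(\tilde\om_\mu)\le\nu^*(\mu)\le
\sup_{0<\om\le\overline\om_\mu}\hat\nu(\om)<\infty ,
\]
which gives the two limits of $\nu^*$.

Write $\nu^*=\nu^*(\mu)$. For $\nu<\nu^*$, ground states exist by Lemmas
\ref{lem:basic}(i) and \ref{lem:dual}. For $\nu>\nu^*$ there are none, because every
$u$ of mass $\mu$ satisfies
\[
F_\nu(u)>F_{\nu^*}(u)\ge\Eps(\mu)=\F_\nu(\mu).
\]
Finally, let $\nu_n\uparrow\nu^*$, and let $\om_n$ be a minimum point of
$e_{\nu_n,\mu}$. Along a subsequence, $\om_n$ converges to a minimum point $\om$ of
$e_{\nu^*,\mu}$. Let $u_n$ minimize $R_{\nu_n}^{\om_n}$ with $\om_nP(u_n)=1$. This
sequence is bounded in $\D$ and is minimizing for $R_{\nu^*}^\om$. By Lemmas
\ref{lem:escape} and \ref{lem:basic}(i), $R_{\nu^*}^\om$ has a minimizer. By Lemma
\ref{lem:dual}, a ground state exists for $\nu=\nu^*$.
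\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
By Proposition \ref{prop:mass}, only the case $\nu>\nu_c$, $\mu<\mu_1$ is left. For
$p=4$, the function $h$ in its proof is $h(\om)=\mu_1\om/2$, and $d_\nu\ge h$ on
$(0,\infty)$. Hence $e_{\nu,\mu}(\om)\ge(\mu_1-\mu)\om/2>0$, while
$e_{\nu,\mu}(0^+)=0$. The infimum is not attained, and by Lemma \ref{lem:dual} there is
no ground state.
\end{proof}

\appendix

\section{Green's formulas for the point interaction}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:green}]
Write $u=\phi+qG$ and $v=\chi+q(v)G$.

(i) Points have zero $H^1$ capacity, so $(1-\Delta)\phi=f+u$ in all of $\R^2$. Hence
$\phi\in W^{2,3/2}+H^2\subset C^{0,2/3}$ and $\phi(0)=\int G(f+u)$. The expansion
follows, with $b=\phi(0)-q\theta$. By \eqref{eq:form},
\[
Q_0(u,v)=\int(f+u)\chi-\int uv+(\alpha+\theta)q\,q(v)
=\int fv+\big((\alpha+\theta)q-\phi(0)\big)q(v),
\]
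which is \eqref{eq:green}. The formula for $ru'$ follows from the divergence theorem
and H\"older's inequality.

(ii) Now $\phi(x)\to b+q\theta$ as $x\to0$. We integrate by parts, using
$(1-\Delta)G=0$ for $r>0$ and $-2\pi\ep G'(\ep)=1+O(\ep)$:
\[
\int_{|x|>\ep}\big(|\na u|^2+u^2\big)=\|\phi\|_{H^1}^2+2q(b+q\theta)
-q^2\Big(\frac{\ln\ep}{2\pi}+\theta\Big)+o(1).
\]
Comparison with \eqref{eq:form} gives \eqref{eq:ren}.

(iii) Here $q(v)=0$ and $\int(\na G\cdot\na v+Gv)=0$. The claim follows from
\eqref{eq:form}.
\end{proof}

\end{document}
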